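\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vz}{\boldsymbol{0}}
\newcommand{\vo}{\boldsymbol{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\title[Maximal subgroups of \v{S}uni\'c groups]{Maximal subgroups of \v{S}uni\'c groups and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francoeur and Garrido classified the maximal subgroups of the non-torsion \v{S}uni\'c groups acting on the binary tree. We give a short proof of their theorem. Each of these groups acts on the integers, and its maximal subgroups of infinite index are, up to conjugacy, the stabilizers of the sets $q\ZZ$ for odd primes $q$. The main tool is a rescaling which replaces each element by its tangent maps. The congruence subgroup property is not needed.
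\end{abstract}

\maketitle

\section{Introduction}

To know the maximal subgroups of a group is to know its primitive actions. For a finitely generated infinite group, one first asks whether any of them has infinite index. Margulis and Soifer \cite{MS} showed that for linear groups this happens exactly when the group is not virtually solvable.

Among groups acting on rooted trees, both answers occur. Pervova \cite{P1,P2} proved that the torsion Grigorchuk groups and the Gupta--Sidki groups have no such subgroups, whereas Bondarenko \cite{Bon} found finitely generated branch groups that do. Further examples are due to Garciarena and Petschick \cite{GP}, Petschick \cite{Pet}, and Rajeev and Thillaisundaram \cite{RT}.

Francoeur and Garrido \cite{FG} obtained a complete classification for some of the groups introduced by \v{S}uni\'c in \cite{Sunic}. These have intermediate growth and include the Grigorchuk--Erschler group. Each is generated by an involution $a$ and an elementary abelian group $B$ of order $2^m$, which contains a distinguished element $b$ (see Section~\ref{sec:prelim}).

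\begin{thm}[Francoeur--Garrido]\label{thm:main}
Suppose that the \v{S}uni\'c group $G$ acts on the binary tree, is defined by a polynomial of degree $m$, and is neither torsion nor infinite dihedral. Then $G$ has exactly $2^{m+1}-1$ maximal subgroups of finite index, all of index $2$. Its maximal subgroups of infinite index are precisely the conjugates of the finitely generated groups
\[
H(q)=\langle (ab)^q,B\rangle,\qquad q\text{ an odd prime},
\]
and different primes give different conjugacy classes. In particular, $G$ has countably infinitely many maximal subgroups.
\end{thm}

The only earlier proof that we know of is the original one, a step of which was later generalized by Francoeur \cite{Fra}. It begins with the congruence subgroup property. It then establishes the maximality of $H(q)$ and the completeness of the list by separate length reductions and case analyses.

The proof given here derives both from one statement. We let $G$ act on $\ZZ$, with $ab$ acting as $z\mapsto z+1$. Proposition~\ref{prop:key} says that \emph{a proper subgroup which is dense in the profinite topology and contains an odd translation preserves a residue class modulo an odd prime}. The reason is that, $2$-adically near an integer $r$, each element of $G$ agrees with a ``tangent map'' $r+z\mapsto s+x(z)$, where $x\in B$. Rescaling by a power of $2$ puts all the tangent maps of the subgroup into one of its projections, and this reduces the question to the infinite dihedral group. The supporting steps also become short. Counting generators shows that proper dense subgroups have proper projections, and taking the union of two invariant sets of integers leads back from a projection to the subgroup. Apart from elementary group theory, we assume only the two criteria of \v{S}uni\'c quoted in Proposition~\ref{prop:sunic}.

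Several ideas are borrowed. The strategy of projecting dense subgroups, and of shortening an element by projecting its square, is Pervova's. The groups $H(q)$, their conjugacy to $G$ in the automorphism group of the tree, and the use of an action on $\ZZ$ to see that they are proper all come from \cite{FG}. Germs modulo a dihedral subgroup were used by Erschler \cite{Ers} to study random walks; see also \cite{EZ,Nek}. What we add is the rescaling argument and the simplifications just described. Other debts are recorded where they occur.

Section~\ref{sec:prelim} introduces the groups and their action on $\ZZ$. Section~\ref{sec:quot} treats the maximal subgroups of finite index. In Section~\ref{sec:Hq} we identify $H(q)$ with the stabilizer of $q\ZZ$, and in Section~\ref{sec:proj} we study projections. The maximality of $H(q)$ is proved in Section~\ref{sec:max}, and Section~\ref{sec:all} completes the classification.

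\section{Preliminaries}\label{sec:prelim}

\subsection{The binary tree and its automorphisms}
Let $T$ be the tree of finite words over $\{\vz,\vo\}$. Automorphisms act on the left, and $[g,h]=g^{-1}h^{-1}gh$. The \emph{projection} $g_v$ of $g\in\Aut T$ at a vertex $v$ is defined by $g(vw)=g(v)g_v(w)$. It satisfies
\begin{equation}\label{eq:product}
(gh)_v=g_{h(v)}h_v.
\end{equation}
For $M\leq\Aut T$, let $\St_M(n)$ be the subgroup fixing all words of length $n$, and let $M_v=\{g_v\mid g\in M,\ g(v)=v\}$. Then $(M_v)_w=M_{vw}$. An automorphism $g$ fixing the first level is written $(g_{\vz},g_{\vo})$.

\subsection{\v{S}uni\'c groups}
Let $a\in\Aut T$ change the first letter of each non-empty word. Fix a monic polynomial of degree $m\geq1$ over $\FF_2$ with non-zero constant term. Let $B$ be $\FF_2^m$, written multiplicatively, let $\rho\in\Aut B$ be given by the companion matrix of the polynomial, and let $\omega\colon B\to\langle a\rangle$ be the last coordinate. The group $B$ acts on $T$ by the recursion $x=(\omega(x),\rho(x))$. The associated \emph{\v{S}uni\'c group} is $G=\langle a,B\rangle$. For $m=1$ it is infinite dihedral.

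\begin{prop}[Propositions 2 and 9 of \cite{Sunic}]\label{prop:sunic}
The group $B$ acts faithfully, and no non-trivial $\rho$-orbit lies in $\ker\omega$. If $m\geq2$ and every $\rho$-orbit meets $\ker\omega$, then $G$ is a torsion group.
\end{prop}

From now on $m\geq2$ and $G$ is not torsion. By the proposition, each $x\in B$ is determined by the periodic sequence $(\omega\rho^n(x))_{n\geq0}$, and some $b\in B$ has the constant sequence $a,a,\dots$. Hence $b=(a,b)$, and
\begin{equation}\label{eq:both}
\text{for $x\in B\setminus\{1,b\}$, both $1$ and $a$ occur infinitely often in $(\omega\rho^n(x))_{n\geq0}$.}
\end{equation}

\begin{notation}
Put $t=ab$ and $D=\langle a,b\rangle$. Let $|g|$ be the word length of $g\in G$ with respect to $\{a\}\cup B$.
\end{notation}

By \eqref{eq:product}, each of $G$ and $D$ contains the projections of its elements. The group $\St_G(1)$ is generated by the elements
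\begin{equation}\label{eq:gens}
x=(\omega(x),\rho(x)),\qquad axa=(\rho(x),\omega(x))\qquad(x\in B),
\end{equation}
so $G_{\vz}=G_{\vo}=G$. A shortest word alternates between $a$ and letters of $B$, and only the latter contribute to its projections. Thus
\begin{equation}\label{eq:contract}
|g_{\vz}|,\ |g_{\vo}|\leq(|g|+1)/2.
\end{equation}
The abelianization of $G$ was found in \cite{Sunic}; we compute it as in \cite[Section 2]{FG}.

\begin{lem}\label{lem:ab}
The map $g\mapsto g_{\vz}g_{\vo}G'$ is a homomorphism $G\to G/G'$, and the natural map $\langle a\rangle\times B\to G/G'$ is an isomorphism.
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:product}. Suppose that $a^ix\in G'$ with $x\in B$. Then $a^i=1$ because $G'\leq\St_G(1)$, and so $\omega(x)\rho(x)\in G'$ by the first claim. Repeating this gives $\omega\rho^n(x)=1$ for all $n$, whence $x=1$.
\end{proof}

\subsection{The action on the integers}
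Define maps $\ZZ\to\ZZ$ by $e_{\vz}(z)=1-2z$, $e_{\vo}(z)=2z$ and $e_{vw}=e_ve_w$. Sending $v$ to $e_v(\ZZ)$ identifies level $n$ of $T$ with the residue classes modulo $2^n$. A permutation of $\ZZ$ that permutes these classes for every $n$ induces an automorphism of $T$, and is determined by that automorphism.

Put $a(z)=1-z$. For $x\in B$, put $x(0)=0$ and, if $z\neq0$ has $2$-adic valuation $n$,
\[
x(z)=\begin{cases} z&\text{if }\omega\rho^n(x)=1,\\ -z&\text{if }\omega\rho^n(x)=a.\end{cases}
\]
These permutations satisfy
\[
ae_{\vz}=e_{\vo},\qquad ae_{\vo}=e_{\vz},\qquad xe_{\vz}=e_{\vz}\,\omega(x),\qquad xe_{\vo}=e_{\vo}\,\rho(x),
\]
so they induce the automorphisms of $T$ with the same names. We may therefore regard $G$ as a group of permutations of $\ZZ$, and
\begin{equation}\label{eq:chart}
ge_v=e_{g(v)}g_v\qquad(g\in G,\ v\in T).
\end{equation}
Here $b(z)=-z$ and $t(z)=z+1$, and $D$ consists of the maps $z\mapsto j\pm z$ with $j\in\ZZ$. In particular, $G$ is transitive on every level of $T$.

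\section{Finite quotients}\label{sec:quot}

Put $B_0=\ker\omega$ and $B_1=\rho(B_0)$, and let $K$ be the normal closure in $G$ of $\{[a,x]\mid x\in B_1\}$. This subgroup and its branching property are due to \v{S}uni\'c \cite{Sunic}.

\begin{lem}\label{lem:K}
We have $K\times K\leq K$, and $G/K'$ is a finite $2$-group.
\end{lem}
\begin{proof}
The subgroups $B_0$ and $B_1$ have index $2$ in $B$ and do not contain $b$. They are distinct, since $B_0\neq1$ cannot be $\rho$-invariant. Choose $c\in B_1\setminus B_0$ and $d\in B_0\setminus B_1$. As $B_1$ is central modulo $K$, the group $K$ contains $[aca,y]=(1,[a,\rho(y)])$ for all $y\in B_0$. Conjugating by $\St_G(1)$ gives $1\times K\leq K$, and conjugating by $a$ then gives $K\times1\leq K$.

For $x\in B$, the element $(ax)^2=(\rho(x)\omega(x),\omega(x)\rho(x))$ has order at most $2$ if $\omega(x)=1$, and otherwise has the same order as $a\rho(x)$. Hence $ax$ has $2$-power order whenever $x\neq b$. Now $G/K$ is generated by the images of the finite $2$-groups $\langle a,d\rangle$ and $B_1$, the second of which is central. So $G/K$ is a finite $2$-group, and $K$ is finitely generated. Since $K$ is generated by conjugates of the elements $(ax)^2$ with $x\in B_1$, the group $K/K'$ is also a finite $2$-group.
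\end{proof}

\begin{prop}\label{prop:quot}
Every proper quotient of $G$ is a finite $2$-group.
\end{prop}
\begin{proof}
We use the standard double commutator argument (see \cite{Gri}). Let $N$ be a normal subgroup of $G$, and let $g\in N$ move a vertex $v$ of level $n$. By Lemma~\ref{lem:K}, for each vertex $w$ of this level, $G$ contains the copy $K(w)$ of $K$ acting on the subtree below $w$. These copies are permuted transitively by conjugation. For $y,y'\in K(v)$, the element $g^{-1}y^{-1}g$ commutes with $K(v)$, so $[y,y']=[[g,y],y']\in N$. Thus $N$ contains $\prod_wK(w)'$. The quotient of $G$ by this product embeds in the permutational wreath product of the finite $2$-groups $G/K'$ and $G/\St_G(n)$.
\end{proof}

Call $M\leq G$ \emph{dense} if $MG'=G$. No proper subgroup of a finite $2$-group maps onto its abelianization, so a dense subgroup satisfies
\begin{equation}\label{eq:dense}
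MN=G\quad\text{for every non-trivial normal subgroup $N$ of $G$.}
\end{equation}
The term therefore has its usual meaning for the profinite topology.

\begin{cor}\label{cor:finite}
A maximal subgroup of $G$ has infinite index if and only if it is dense. There are exactly $2^{m+1}-1$ other maximal subgroups, all of index $2$.
\end{cor}
\begin{proof}
By \eqref{eq:dense}, a proper dense subgroup has trivial normal core, and hence infinite index. A maximal subgroup is not dense exactly when it contains $G'$, and $G/G'\cong\FF_2^{m+1}$.
\end{proof}

\section{Stabilizers of arithmetic progressions}\label{sec:Hq}

In this section $q$ is an odd prime and $H=H(q)=\langle t^q,B\rangle$. This subgroup is dense because $t^2\in G'$, and proper because it preserves $q\ZZ$. We show that it is the whole stabilizer of $q\ZZ$.

Multiplication by $q$ permutes the residue classes modulo each $2^n$, so it defines some $\mu\in\Aut T$. We have $t^q(qz)=qt(z)$ and $x(qz)=qx(z)$ for $x\in B$. Hence $\theta(g)=\mu g\mu^{-1}$ sends $t$ to $t^q$ and fixes $B$, and is an isomorphism $G\to H$. Multiplication by $q$ commutes with $e_{\vo}$, so $\mu$ fixes the first level and $\mu_{\vo}=\mu$. It follows that $H_{\vo}=\theta(G_{\vo})=H$.

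The next lemma appears in \cite[Section 7]{FG} with a different proof. The idea of measuring length on dihedral double cosets is taken from the same place.

\begin{lem}\label{lem:rigid}
If $h\in H$ and $(1,h)\in G$, then $(1,h)\in H$.
\end{lem}
\begin{proof}
The subgroup $R=\{y\in G\mid(1,y)\in G\}$ is normal in $G_{\vo}=G$ and contains $K$. For $y\in R$ we have $(1,\theta(y))=\theta((1,y))\in H$. So $\theta$ induces an endomorphism of the finite group $G/R$. It is surjective by \eqref{eq:dense}, and therefore injective. Thus $h\in H\cap R$ equals $\theta(y)$ for some $y\in R$, and $(1,h)\in H$.
\end{proof}

\begin{prop}\label{prop:stab}
We have $H(q)=\{g\in G\mid g(q\ZZ)=q\ZZ\}$.
\end{prop}
\begin{proof}
Let $g$ preserve $q\ZZ$. We show that $g\in H$ by induction on the least length $\lambda(g)$ of an element of $DgD$.

If $\lambda(g)\leq1$, then $g=t^sxt^{-r}$ with $x\in B$ and $r,s\in\ZZ$. If $x\in\{1,b\}$, then $g\in D$ and so $g\in\langle t^q,b\rangle$. Otherwise $x$ acts with both signs on $-r+q\ZZ$ by \eqref{eq:both}, as this class contains integers of every $2$-adic valuation. Then $q$ divides $s-r$ and $s+r$, hence $r$ and $s$, and again $g\in H$.

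Let $\lambda(g)\geq2$. The involution $u=t^qb\in D\cap H$ exchanges $\vz$ and $\vo$. Replacing $g$ by $gu$ if necessary, assume that $g\in\St_G(1)$. Then $g$ preserves $2q\ZZ$, so $g_{\vo}$ preserves $q\ZZ$. Moreover $\lambda(g_{\vo})<\lambda(g)$ by \eqref{eq:product} and \eqref{eq:contract}, so $g_{\vo}\in H$. The same reasoning gives $(ugu)_{\vo}\in H$. Since $H_{\vo}=H$, we can choose $h\in\St_H(1)$ with $h_{\vo}=g_{\vo}$, and then
\[
uh^{-1}gu=(1,y),\qquad\text{where } y=(uh^{-1}u)_{\vo}\,(ugu)_{\vo}\in H.
\]
By Lemma~\ref{lem:rigid} this element lies in $H$, and hence so does $g$.
\end{proof}

\section{Projections of dense subgroups}\label{sec:proj}

The following is a case of a principle due to Pervova, extended in \cite[Section 6]{FG} and \cite{Fra}. For our groups it comes down to the inequality $2m>m+1$.

\begin{prop}\label{prop:proj}
If $M$ is a proper dense subgroup of $G$, then so is $M_{\vo}$.
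\end{prop}
\begin{proof}
The kernel of the natural map $\St_G(1)\to G/G'\times G/G'$ is a normal subgroup of finite index in $G$. By \eqref{eq:dense}, the groups $\St_M(1)$ and $\St_G(1)$ have the same image. Looking at the second coordinate shows that $M_{\vo}$ is dense. Factoring out $a$ in both coordinates shows, by \eqref{eq:gens}, that $\St_M(1)$ maps onto $B\times B$. So $\St_M(1)$ needs at least $2m$ generators.

Suppose that $M_{\vo}=G$. Conjugating by some $g\in M\setminus\St_M(1)$ gives $M_{\vz}=G$. As $G$ is generated by $m+1<2m$ elements, the surjection $\St_M(1)\to M_{\vz}$ has a non-trivial kernel $1\times R$. The group $R$ is normal in $M_{\vo}=G$, so $g$ conjugates $1\times R$ to $R\times1$. Thus $M$ contains the non-trivial normal subgroup $R\times R$ of $G$, and \eqref{eq:dense} gives $M=G$, a contradiction.
\end{proof}

\section{Maximal subgroups of infinite index}\label{sec:max}

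We now come to the main step, Proposition~\ref{prop:key}. It rests on a description of the elements of $G$ near an integer.

\begin{lem}\label{lem:derivative}
For $g\in G$ and $r\in\ZZ$ there is a unique $\partial_rg\in B$ such that, for large $n$,
\[
g(r+z)=g(r)+(\partial_rg)(z)\qquad\text{for all }z\in2^n\ZZ.
\]
If $M$ is dense, then $B$ is generated by $b$ and the $\partial_rg$ with $g\in M$ and $r\in\ZZ$.
\end{lem}
\begin{proof}
Uniqueness holds because, by \eqref{eq:both}, no non-trivial element of $B$ fixes $2^n\ZZ$ pointwise. For the generators we have $\partial_ra=b$, $\partial_0x=x$, and $\partial_rx\in\{1,b\}$ when $r\neq0$. Since $B$ preserves each $2^n\ZZ$, existence passes to products, with the chain rule
\[
\partial_r(gh)=(\partial_{h(r)}g)(\partial_rh).
\]
It follows that, for each $g$, all but finitely many $\partial_rg$ lie in $\langle b\rangle$, and that $g\mapsto\prod_{r\in\ZZ}(\partial_rg)\langle b\rangle$ is a homomorphism from $G$ onto the abelian group $B/\langle b\rangle$. Its restriction to a dense subgroup is still onto.
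\end{proof}

\begin{defn}
The \emph{tangent map} of $g$ at $r$ is $t^{g(r)}(\partial_rg)\,t^{-r}\in G$. The tangent maps of a subgroup are those of all its elements at all integers.
\end{defn}

The tangent map of $g$ at $r$ sends $r$ to $g(r)$. If $g$ agrees with an element of $D$ on some class $r+2^n\ZZ$, then that element is its tangent map at $r$.

\begin{lem}\label{lem:rescale}
If $M\leq G$ contains $t^k$ for some odd $k\geq1$, then there is an $n$ such that $M_{\vo^n}$ contains every tangent map of $M$.
\end{lem}
\begin{proof}
Consider only those $n$ for which $2^n\equiv1\pmod k$ and $\rho^n$ is the identity; there are infinitely many. Given $g\in M$ and $r\in\ZZ$, put $s=g(r)$ and $x=\partial_rg$. Then
\[
h=t^{(2^n-1)s}\,g\,t^{-(2^n-1)r}
\]
lies in $M$. If $n$ is large, then for all $z\in\ZZ$ we have
\[
h\bigl(2^n(r+z)\bigr)=(2^n-1)s+g(r+2^nz)=2^ns+x(2^nz)=2^n\bigl(s+x(z)\bigr).
\]
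By \eqref{eq:chart}, $h$ fixes $\vo^n$ and has projection $t^sxt^{-r}$ there. So each tangent map lies in $M_{\vo^n}$ for all large $n$ under consideration. Now $t^k$ is itself a tangent map, and there are at most $k^2|B|$ tangent maps up to multiplication on both sides by powers of $t^k$. Hence one $n$ serves for all of them.
\end{proof}

\begin{prop}\label{prop:key}
Let $M$ be a proper dense subgroup of $G$ containing $t^k$, where $k\geq1$ is odd. Then $M$ preserves a residue class modulo some prime divisor of $k$.
\end{prop}
\begin{proof}
Let $P$ be the group generated by the tangent maps of $M$. By Lemma~\ref{lem:rescale} and Proposition~\ref{prop:proj} we have $P\neq G$, while Lemma~\ref{lem:derivative} gives $\langle P,D\rangle=G$. Hence $P\cap D\neq D$.

Call the tangent map $t^sxt^{-r}$ of $g\in M$ at $r$ \emph{singular} if $x\notin\{1,b\}$. In that case, by \eqref{eq:both}, each of the two signs occurs as the action of $x$ on $2^n+2^{n+1}\ZZ$ for arbitrarily large $n$. So $g$ agrees on suitable classes $r+2^n+2^{n+1}\ZZ$ with each of
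\begin{equation}\label{eq:two}
z\mapsto z+s-r\qquad\text{and}\qquad z\mapsto s+r-z.
\end{equation}
Both are therefore tangent maps of $g$, and lie in $P\cap D$.

Singular tangent maps exist by Lemma~\ref{lem:derivative}, since $m\geq2$. Thus $P\cap D$ is a proper subgroup of $D$ containing $t^k$ and a reflection. It is generated by a reflection $z\mapsto j-z$ and by $t^l$ for some divisor $l>1$ of $k$. Choose a prime $q$ dividing $l$ and an integer $c$ with $2c\equiv j\pmod q$. Then $P\cap D$ preserves $C=c+q\ZZ$.

For a singular tangent map $t^sxt^{-r}$, the two maps \eqref{eq:two} preserve $C$, so $s-r\equiv0$ and $s+r\equiv2c\pmod q$. Hence $r,s\in C$, and $t^sxt^{-r}$ preserves $C$ as well. All other tangent maps lie in $P\cap D$. So every tangent map of $M$ preserves $C$, which gives $g(r)\in C$ for all $g\in M$ and $r\in C$.
\end{proof}

\begin{thm}\label{thm:max}
The groups $H(q)$, for $q$ an odd prime, are pairwise non-conjugate maximal subgroups of infinite index in $G$.
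\end{thm}
\begin{proof}
By Proposition~\ref{prop:key}, a proper subgroup $M$ containing $H(q)$ preserves a class $c+q\ZZ$. As $b\in M$, this class is $q\ZZ$, and $M=H(q)$ by Proposition~\ref{prop:stab}. So $H(q)$ is maximal, and its index is infinite because it is dense. Its orbits on $\ZZ$ are the $(q+1)/2$ sets $\{c,-c\}+q\ZZ$, so its conjugacy class determines $q$.
\end{proof}

\section{Completing the list of maximal subgroups}\label{sec:all}

It remains to show that there are no other maximal subgroups of infinite index. We first pass from a projection back to the subgroup.

\begin{lem}\label{lem:glue}
Let $M$ be dense and let $q$ be an odd prime. If $M_{\vo}$ lies in a conjugate of $H(q)$ in $G$, then so does $M$.
\end{lem}
\begin{proof}
Let $\Omega=\{g(q\ZZ)\mid g\in G\}$. By Proposition~\ref{prop:stab}, the conjugates of $H(q)$ are the stabilizers of the members of $\Omega$. We have
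\[
q\ZZ=e_{\vz}\bigl(\tfrac{q+1}{2}+q\ZZ\bigr)\cup e_{\vo}(q\ZZ),
\]
and both progressions on the right belong to $\Omega$. The group $K$ is transitive on $\Omega$, because $KH(q)=G$. Applying $K\times K\leq G$ to this equality therefore shows that $e_{\vz}(Y')\cup e_{\vo}(Y)\in\Omega$ for all $Y,Y'\in\Omega$.

Now let $M_{\vo}$ preserve $Y\in\Omega$, and choose $g\in M\setminus\St_M(1)$. The subgroup $\St_M(1)$ has index $2$ in $M$ and preserves $e_{\vo}(Y)$. Hence $M$ preserves
\[
ge_{\vo}(Y)\cup e_{\vo}(Y)=e_{\vz}(g_{\vo}(Y))\cup e_{\vo}(Y)\in\Omega.\qedhere
\]
\end{proof}

The last proof uses the squaring argument of Pervova and of \cite[Section 8]{FG}. Since we are free to conjugate, there is only one form of word to consider.

\begin{thm}\label{thm:all}
Every proper dense subgroup of $G$ lies in a conjugate of $H(q)$ for some odd prime $q$.
\end{thm}
\begin{proof}
Suppose that the set $\mathcal C$ of counterexamples is not empty. It is closed under conjugation in $G$. By Proposition~\ref{prop:proj} and Lemma~\ref{lem:glue}, it is also closed under $M\mapsto M_{\vo}$.

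Every dense subgroup meets $tG'$. Among all $M\in\mathcal C$ and all words in $\{a\}\cup B$ representing an element $g\in M\cap tG'$, choose a pair with the least number $k$ of letters $a$. As $g$ exchanges $\vz$ and $\vo$, the number $k$ is odd. After conjugating $M$ and $g$, we may assume that
\[
g=x_1a\,x_2a\cdots x_ka,\qquad x_i\in B.
\]
Reading indices modulo $k$, we obtain from \eqref{eq:gens} that
\begin{equation}\label{eq:square}
(g^2)_{\vo}=\rho(x_1)\omega(x_2)\,\rho(x_3)\omega(x_4)\cdots\rho(x_{2k-1})\omega(x_{2k}).
\end{equation}
This element lies in $M_{\vo}\in\mathcal C$. It equals $g_{\vz}g_{\vo}$, so by Lemma~\ref{lem:ab} it also lies in $t_{\vz}t_{\vo}G'=tG'$.

Since $k$ is odd, each index appears in \eqref{eq:square} once under $\rho$ and once under $\omega$. The minimality of $k$ forces $\omega(x_i)=a$ for all $i$. Then \eqref{eq:square} is again a minimal word of the same form, whose letters from $B$ are the $\rho(x_i)$ in some order. Repeating the argument gives $\omega\rho^n(x_i)=a$ for all $n$ and $i$. Hence every $x_i$ equals $b$, and $g=t^{-k}$.

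By Proposition~\ref{prop:key}, $M$ preserves a class $c+q\ZZ$ with $q$ an odd prime. Proposition~\ref{prop:stab} gives $M\leq t^cH(q)t^{-c}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:finite} counts the maximal subgroups of finite index and shows that the others are dense. By Theorems~\ref{thm:max} and~\ref{thm:all}, these others are exactly the conjugates of the groups $H(q)$, with one conjugacy class for each odd prime. Each class is countable because $G$ is countable.
\end{proof}

\end{document}
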